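\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=16.1cm,textheight=23cm,centering]{geometry}
\usepackage{enumitem,hyperref}
\hypersetup{hidelinks}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ol}{\mathsf{Ol}}
\newcommand{\zz}{\mathsf z}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}
\title[The Olson constant in rank two]{Zero-sum free subsets: The Olson constant of large abelian groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Olson constant; Zero-sum free sets; Gao--Ruzsa--Thangadurai conjecture; Kneser's theorem}

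\begin{document}
\begin{abstract}
Let $G$ be a finite abelian group. Its Olson constant $\Ol(G)$ is the least
$k$ such that every set of at least $k$ elements of $G$ has a nonempty subset
with sum zero. In 2004, Gao, Ruzsa and Thangadurai conjectured that
$$\Ol(C_n\oplus C_n)=\Ol(C_n)+n-1,$$
and proved this for large primes. We prove it for every sufficiently large
$n$. More generally, we give an exact formula for $\Ol(G)$, in terms of
subgroups of order at most $\sqrt{|G|}$, for every sufficiently large
noncyclic group with $\exp(G)^2\ge|G|$. This covers all but finitely many
groups of rank two. When $|G|\ge4\exp(G)$, we also describe all extremal sets.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite abelian group, written additively. For $A\subseteq G$, let
$\sigma(A)$ be the sum of its elements, and put
\[
 \Sigma(A)=\{\sigma(B):\emptyset\ne B\subseteq A\},\qquad
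 \Sigma^*(A)=\Sigma(A)\cup\{0\}.
\]
The set $A$ is \emph{zero-sum free} if $0\notin\Sigma(A)$. We call such a set
\emph{extremal} if it has the largest possible size, and denote this size by
$\zz(G)$. The \emph{Olson constant} of $G$ is $\Ol(G)=\zz(G)+1$.

The problem of finding $\Ol(G)$ goes back to Erd\H{o}s and Heilbronn
\cite{EH}. Szemer\'edi \cite{Sz} proved that $\Ol(G)=O(\sqrt{|G|})$, Olson
\cite{Ol} obtained the constant $3$, and Hamidoune and Z\'emor \cite{HZ}
lowered it to $\sqrt2+o(1)$. For groups of prime order, the exact value was
found for large primes by Deshouillers and Prakash \cite{DP} and by Nguyen,
Szemer\'edi and Vu \cite{NSV}, and for all primes by Balandraud \cite{Ba}.
Recently, Han, Liu and Zhong \cite{HLZ} determined $\Ol(C_n)$ for all large
$n$ and showed that cyclic groups maximize the Olson constant among groups of a
given large order; see also \cite{Liu}.

Less is known in rank two. The following statement is the rank-two case of a
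recursion proposed in \cite{GRT}.

\begin{conjecture}[Gao--Ruzsa--Thangadurai]\label{con:GRT}
For $n\ge3$, one has $\Ol(C_n\oplus C_n)=\Ol(C_n)+n-1$.
\end{conjecture}

Gao, Ruzsa and Thangadurai \cite{GRT} proved this for primes
$n>4.67\cdot10^{34}$, and Bhowmik and Schlage-Puchta \cite{BS} reached all
primes $n>6000$. Nguyen and Vu \cite{NV} described the extremal sets for large
primes. Further bounds and exact values, particularly in higher rank, appear in
\cite{OPSS,PZ}. The companion problem, in which the zero-sum subset of
$C_n\oplus C_n$ must have exactly $n$ elements, was solved for large $n$ by
Wang and Yang \cite{WY}. To our knowledge, Conjecture~\ref{con:GRT} was open
for large composite $n$, and no formula was available for general
$C_m\oplus C_n$.

We show that in all large groups of rank two the value is given by a familiar
type of construction. Let $\varphi:G\to\Z/d\Z$ be an epimorphism with kernel
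$K$. The \emph{weight} of $g\in G$ is the least nonnegative residue of
$\varphi(g)$, and the weight of a set is the sum of the weights of its
elements. A set is \emph{$\varphi$-layered} if its weight is at most $d$. Put
\begin{equation}\label{eq:ell}
 \ell(\kappa,d)=\min_{t\in\N}
 \left\lfloor\frac{d-1}{t}+\frac{\kappa(t-1)}2\right\rfloor .
\end{equation}
Set $\varepsilon(\varphi)=1$ if there are a set $P\subseteq G\setminus K$ of
size $\ell(|K|,d)+1$ and weight $d$, and an extremal set $Z$ of $K$, with
$-\sigma(P)\notin\Sigma^*(Z)$. Otherwise set $\varepsilon(\varphi)=0$. Our
main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ with the following property. If $G$ is a
noncyclic abelian group with $N_0\le|G|\le\exp(G)^2$, then
\begin{equation}\label{eq:main}
 \Ol(G)=\max_\varphi\bigl\{\Ol(\ker\varphi)+\ell(|\ker\varphi|,d)
 +\varepsilon(\varphi)\bigr\},
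\end{equation}
where $\varphi:G\to\Z/d\Z$ ranges over the epimorphisms with
$|\ker\varphi|\le d$. The maximum can be attained only if $d=\exp(G)$ or
$|\ker\varphi|<400$. If $|G|\ge4\exp(G)$, then every extremal set of $G$ is
$\varphi$-layered for some $\varphi$ attaining the maximum.
\end{theorem}

Every group of rank two satisfies $|G|\le\exp(G)^2$. Once
$|G|/\exp(G)\ge200$, the maximum disappears.

\begin{theorem}\label{thm:explicit}
Let $G=G_1\oplus C_n$, where $\exp(G_1)\mid n$, $200\le m=|G_1|\le n$ and
$mn\ge N_0$. Define $t\in\N$ by $m\binom t2<n\le m\binom{t+1}2$. Then
\[
 \Ol(G)=\Ol(G_1)+\left\lfloor\frac{n-1}t+\frac{m(t-1)}2\right\rfloor
 +\varepsilon .
\]
Here $\varepsilon=1$ if $n=m\binom t2+bt$ for an integer $b$ with $0<b<m$ and
some extremal set $Z$ of $G_1$ has $\Sigma^*(Z)\ne G_1$. Otherwise
$\varepsilon=0$. In particular, Conjecture~\ref{con:GRT} holds for all
sufficiently large $n$.
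\end{theorem}

For example, $\Ol(C_m\oplus C_{3m})=\Ol(C_m)+2m-1$ for large $m$. The term
$\varepsilon$ cannot be dropped. Indeed, let $p\ge200$ be a prime such that
$p-1$ is not a triangular number. By \cite{Ba}, the set $\{1,\ldots,k\}$ is
extremal in $C_p$ for the largest $k$ with $\binom{k+1}2<p$, and its subset
sums miss $p-1$. Hence $\varepsilon=1$ for $G_1=C_p$ and $n=p\binom t2+t$
whenever $t$ is a large multiple of $p$. The constant $N_0$ is effective but
large, and we do not settle Conjecture~\ref{con:GRT} for the finitely many
remaining $n$.

Our filling step is in the spirit of the pairing argument of Wang and Zeng
\cite[Section~7]{WZ}. They reserve disjoint two-way choices and use Kneser's
theorem to show that these produce every sum, unless they concentrate in a
subgroup. Each failure is then paid for by a surplus elsewhere. Here the
reserved choices are single elements and pairs with a common sum. They are
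selected greedily, and they fill a block of consecutive cosets. Our
final step also involves a compensation: every departure from a layered set forces small elements
to be missing, and this costs more than it gains. We also use older tools. The
growth of a set under translation is from \cite{EH,Ol}, the passage from a
large Fourier coefficient to the integers is Freiman's rectification method,
and missing small elements are counted in the prime case in \cite{DP,NSV}.

Section~\ref{sec:prelim} contains the filling lemma, and
Section~\ref{sec:weights} treats layered sets. Section~\ref{sec:pairing} shows
that extremal sets are nearly layered. Section~\ref{sec:proof} removes the
error and proves both theorems.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the set of integers between the real numbers $a$ and $b$.
Logarithms are natural. A sequence may have repeated terms, and $\Sigma^*(U)$
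is defined for a sequence $U$ by summing over sets of positions.

We quote three results.

\begin{theorem}[Olson \cite{Ol}]\label{thm:olson}
Every zero-sum free subset $B$ of a finite abelian group $K$ satisfies
$|\Sigma(B)|\ge|B|^2/9$. In particular, $\zz(K)<3\sqrt{|K|}$.
\end{theorem}

\begin{theorem}[Girard--Griffiths--Hamidoune \cite{GGH}]\label{thm:GGH}
Let $B$ be a finite subset of an abelian group, and let $1\le b<|B|$. The
$b$-element subsets of $B$ have at least $|B|$ distinct sums, unless
$b\in\{2,|B|-2\}$ and $B$ is a coset of an elementary $2$-group.
\end{theorem}

\begin{theorem}[Kneser \cite{Kn}]\label{thm:kneser}
Let $D$ be a finite nonempty subset of an abelian group, let $rD$ be its
$r$-fold sumset, and let $H$ be the stabilizer of $rD$. Then
$|rD|\ge r|D+H|-(r-1)|H|$.
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $K$ be a finite abelian group, and let $Z\subseteq K$ be zero-sum free.
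\begin{enumerate}
\item One has $|\Sigma^*(Z)|\ge|Z|+1$.
\item If $Z$ is extremal, then $\Sigma^*(Z)$ contains every $g$ with $2g=0$,
and $|K|\le\zz(K)+2^{\zz(K)}$.
\end{enumerate}
In particular, $\zz(K)\ge1$ if $|K|\ge2$, and $\zz(K)\ge2$ if $|K|\ge4$.
\end{lemma}

\begin{proof}
The partial sums in any ordering of $Z$ are distinct, which gives (1). If
$g\notin Z$ and $-g\notin\Sigma^*(Z)$, then $Z\cup\{g\}$ is zero-sum free.
Thus $K=Z\cup(-\Sigma^*(Z))$ when $Z$ is extremal, and (2) follows.
\end{proof}

For a subset $X$ of a finite abelian group, put
$\lambda_X(g)=|(X+g)\setminus X|$. This function is even and subadditive.

\begin{lemma}[Filling lemma]\label{lem:filling}
Let $j\in\N$, let $Q$ be a finite abelian group, and put $s=16j^2\log|Q|$.
Suppose that a sequence $S$ over $Q$ has at least $|Q|/j+s$ distinct terms.
Then there are a subgroup $H$ and a subsequence $U$ of length at most $s$ such
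that $\Sigma^*(U)=H$ and at most $s$ terms of $S$ lie outside $H$.
\end{lemma}

\begin{proof}
We work in rounds. At the start of a round, all unused terms lie in a subgroup
$H_0$, initially $Q$. Put $X_1=X_2=\{0\}$. As long as there are an unused term
$u$ and an index $i$ with $\lambda_{X_i}(u)\ge|X_i|/(4j)$, replace $X_i$ by
$X_i+\{0,u\}$ and declare $u$ used. Since $\log(1+1/(4j))\ge1/(8j)$, a round
uses at most $16j\log|Q|$ terms.

At the end of the round, let $D$ consist of $0$, the unused terms and their
negatives, and put $H=\langle D\rangle$. During the first $j$ rounds we have
$|H|\ge|D|\ge|Q|/j$. If $H\ne H_0$, begin another round in $H$. The index at
least doubles each time and stays at most $j$, so $H=H_0$ occurs within $j$
rounds.

Consider this last round. We claim that $2jD=H$. Otherwise the stabilizer $H'$
of $2jD$ is a proper subgroup of $H$, and $D$ meets at least two of its cosets.
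Theorem~\ref{thm:kneser} then gives $|2jD|>j|D+H'|\ge|Q|$, which is impossible.
Subadditivity now yields $\lambda_{X_i}(h)<|X_i|/2$ for every $h\in H$. The
average of $\lambda_{X_i}$ over $H$ is $|X_i|(1-|X_i|/|H|)$, so
$|X_i|>|H|/2$. Hence $X_1+X_2=H$. Take $U$ to consist of the terms used in the
last round.
\end{proof}

\section{Weight estimates and layered sets}\label{sec:weights}

For $\kappa\in\N$ and an integer $p\ge0$, put
$c_\kappa(p)=\sum_{i=1}^p\lceil i/\kappa\rceil$. This is the least possible sum
of $p$ positive integers, none of which is used more than $\kappa$ times.

\begin{lemma}\label{lem:weights}
We have $c_\kappa(p)\ge tp-\kappa\binom t2$ for every $t\in\N$, with equality
when $(t-1)\kappa\le p\le t\kappa$. Moreover,
\begin{equation}\label{eq:c}
 \frac{p(p+\kappa)}{2\kappa}\le c_\kappa(p)\le\frac{(p+\kappa/2)^2}{2\kappa}.
\end{equation}
The number $\ell=\ell(\kappa,d)$ is the largest $p$ with $c_\kappa(p)<d$. It
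satisfies
\begin{equation}\label{eq:ellbounds}
 \ell<d,\qquad \ell<\frac{d+\kappa}2,\qquad \ell(\ell+\kappa)<2\kappa d,\qquad
 \ell+1\ge\sqrt{2\kappa d}-\frac\kappa2 .
\end{equation}
If $\kappa\le d\le3\kappa$, then $\ell+1\ge(d+\kappa)/2$. If $d\ge3\kappa$,
then $\ell+1\ge\frac98\sqrt{\kappa d}$. In particular,
$\ell+1\ge\sqrt{\kappa d}$ whenever $\kappa\le d$.
\end{lemma}

\begin{proof}
The first assertion follows from
$c_\kappa(p)=\sum_{i\ge0}\max\{p-i\kappa,0\}$, and it gives the description of
$\ell$. For $(t-1)\kappa\le p\le t\kappa$, put $v=t-p/\kappa$. Then
\[
 c_\kappa(p)=\frac{p(p+\kappa)}{2\kappa}+\frac{\kappa v(1-v)}2,
\]
which proves \eqref{eq:c}. The bounds \eqref{eq:ellbounds} follow from the
cases $t=1,2$ and from \eqref{eq:c}.

If $\kappa\le d\le3\kappa$ and $p<(d+\kappa)/2$, then
$c_\kappa(p)=\max\{p,2p-\kappa\}<d$. If $d\ge3\kappa$, use
\eqref{eq:ellbounds} and $\sqrt2-1/(2\sqrt3)>9/8$.
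\end{proof}

\begin{lemma}\label{lem:layered}
Let $\varphi:G\to\Z/d\Z$ be an epimorphism with kernel $K$ of order $\kappa$,
where $d\ge2$. The largest $\varphi$-layered zero-sum free set has size
$\zz(K)+\ell(\kappa,d)+\varepsilon(\varphi)$.
\end{lemma}

\begin{proof}
Write a layered set as $Z\cup P$, with $Z\subseteq K$ and
$P\subseteq G\setminus K$. No nonempty proper subset of $P$ has sum in $K$.
Hence $Z\cup P$ is zero-sum free exactly when $Z$ is zero-sum free and either
$P$ has weight less than $d$ or $-\sigma(P)\notin\Sigma^*(Z)$. The least weight
of $p$ elements outside $K$ is $c_\kappa(p)$. Thus $|P|=\ell(\kappa,d)$ is
possible with weight less than $d$. The only larger possibility is
$|P|=\ell(\kappa,d)+1$ with weight exactly $d$. The assertion follows from the
definition of $\varepsilon(\varphi)$.
\end{proof}

For the rest of the paper, we assume that
\begin{equation}\label{eq:standing}
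 G=G_1\oplus C_n,\qquad n=\exp(G),\qquad 2\le m=|G_1|\le n,
\end{equation}
and we put $N=mn$ and $M=\ell(m,n)+1$. Every cyclic quotient of a subgroup of
$G$ has order dividing $n$. In particular, each epimorphism from $G$ onto a
cyclic group has a kernel of order divisible by $m$. Applying
Lemma~\ref{lem:layered} to the projection onto $C_n$ gives
\begin{equation}\label{eq:lower}
 \zz(G)\ge M\ge\sqrt N .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $L$ be a subgroup of $G$, and let $\varphi:L\to\Z/d\Z$ be an epimorphism
with kernel $K$ of order $\kappa$.
\begin{enumerate}
\item If $L\ne G$ or $d<\kappa$, then $\ell(\kappa,d)\le\frac89M$.
\item If $L=G$, $d<n$ and $400\le\kappa\le d$, then
$\zz(K)+\ell(\kappa,d)+1<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:ellbounds}, either hypothesis gives
$\ell(\kappa,d)\le\sqrt N$. This is at most $\frac89M$ when $n\ge3m$. Suppose
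that $n<3m$, so that $M\ge(n+m)/2$. If $d\le n/2$, then
$\ell(\kappa,d)\le n/2\le\frac34M$. If $d=n$, then $\kappa\le m\le d$. Hence
$L\ne G$ and $\kappa\le m/2$, so
$\ell(\kappa,d)\le(n+m/2)/2\le\frac78M$.

(2) Here $2m\le\kappa\le\sqrt N$. From \eqref{eq:ellbounds} we obtain
\[
 \ell(\kappa,d)<\sqrt{2N+\kappa^2/4}-\frac\kappa2\le\sqrt{2N}-0.41\kappa,
 \qquad M\ge\sqrt{2N}-\frac\kappa4 .
\]
Since $0.16\kappa>3\sqrt\kappa+1$ for $\kappa\ge400$, the assertion follows
from Theorem~\ref{thm:olson}.
\end{proof}

\begin{lemma}\label{lem:epsilon}
Let $\varphi:G\to\Z/n\Z$ be an epimorphism, and define $t$ and $\varepsilon$ as
in Theorem~\ref{thm:explicit}. Then $\ker\varphi\cong G_1$,
$\varepsilon(\varphi)=\varepsilon$, and this $t$ attains the minimum in
\eqref{eq:ell} for $\ell(m,n)$.
\end{lemma}

\begin{proof}
Put $K=\ker\varphi$ and choose $a$ with $\varphi(a)=1$. Since $na=0$, we have
$G=K\oplus\langle a\rangle$, and so $K\cong G_1$. The choice of $t$ gives
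$m(t-1)\le\ell(m,n)<mt$, so the last assertion follows from
Lemma~\ref{lem:weights}.

Write $\ell(m,n)+1=m(t-1)+b$, where $1\le b\le m$. A set
$P\subseteq G\setminus K$ of this size and of weight $n$ exists exactly when
$n=m\binom t2+bt$. In that case the possible sets $P$ consist of the cosets
$a+K,\ldots,(t-1)a+K$ together with $ta+B$, where $B\subseteq K$ and $|B|=b$.
Consequently
\[
 \sigma(P)=(t-1)\sigma(K)+\sigma(B).
\]
If $b=m$, then $2\sigma(P)=0$, and Lemma~\ref{lem:basic} gives
$\varepsilon(\varphi)=0$. The same value is obtained if $\Sigma^*(Z)=K$ for
every extremal set $Z$ of $K$.

Finally, suppose that $b<m$ and that $\Sigma^*(Z)\ne K$ for some extremal $Z$.
Then $K$ is not an elementary $2$-group, because the extremal sets of such a
group are its bases. By Theorem~\ref{thm:GGH}, $\sigma(B)$ takes every value in
$K$. Thus $\varepsilon(\varphi)=1$.
\end{proof}

\section{The pairing reduction}\label{sec:pairing}

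From now on $N$ is sufficiently large. Implied constants are absolute, and
$o(1)$ tends to zero as $N\to\infty$, uniformly over the groups in
\eqref{eq:standing}. Given a homomorphism $\varphi$ onto $\Z/d\Z$, let $x(g)$
denote the integer representing $\varphi(g)$ with $-d/2<x(g)\le d/2$.

\subsection{A character close to one}

\begin{lemma}\label{lem:character}
There is an absolute constant $C$ such that the following holds with
$\eta=C/\sqrt N$. Let $A\subseteq G$ be zero-sum free with $|A|\ge\sqrt N$.
Then there are a subgroup $L_0$, a character $\chi$ of $L_0$ of order
$q\ge1/\eta$, and a set $R\subseteq A\cap L_0$ with
$|A\setminus R|\le0.08\sqrt N$, such that every $u\in R$ satisfies
\[
 \chi(u)=e^{2\pi i\,y(u)/q}\quad\text{for an integer $y(u)$ with }
 |y(u)|\le\eta q .
\]
\end{lemma}

\begin{proof}
Put $b=\lfloor\sqrt N/200\rfloor$ and $\alpha=10^{-6}$. Let $B\subseteq A$ lie
in a subgroup $L_0$, with $|B|\ge0.9\sqrt N$. Choose disjoint $b$-element
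subsets $B_1,B_2,B_3$ of $B$, declare their elements used, and put
$X_i=\Sigma(B_i)$. Theorem~\ref{thm:olson} gives $|X_i|\ge\alpha N$. As long as
an unused $u\in B$ has $\lambda_{X_3}(u)>N/b$, replace $X_3$ by $X_3+\{0,u\}$
and declare $u$ used. This happens at most $b$ times. The set $B'$ of unused
elements therefore satisfies $|B\setminus B'|\le4b$.

Since $A$ is zero-sum free, $0\notin X_1+X_2+X_3$. Writing
$\widehat X(\chi)=\sum_{g\in X}\chi(g)$ for the characters $\chi$ of $L_0$, we
get $\sum_\chi\widehat X_1(\chi)\widehat X_2(\chi)\widehat X_3(\chi)=0$. By the
Cauchy--Schwarz inequality and Parseval's identity,
\[
 |X_1||X_2||X_3|\le|L_0|\sqrt{|X_1||X_2|}\,
 \max_{\chi\ne1}|\widehat X_3(\chi)| .
\]
Thus $|\widehat X_3(\chi)|\ge\alpha^2N$ for some $\chi\ne1$. For $u\in B'$ we
have
\[
 |1-\chi(u)|\,|\widehat X_3(\chi)|\le2\lambda_{X_3}(u)\le2N/b .
\]
Since $|1-e^{2\pi i\theta}|\ge4|\theta|$ for $|\theta|\le1/2$, it follows that
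$\chi(u)=e^{2\pi i\theta}$ with $|\theta|\le1/(2\alpha^2b)\le\eta$, for a
suitable $C$. If $\chi$ has order less than $1/\eta$, this forces
$B'\subseteq\ker\chi$.

Start with $(B,L_0)=(A,G)$. Whenever the order of $\chi$ is less than $1/\eta$,
repeat the argument with $(B',\ker\chi)$. Four such failures would leave a
zero-sum free set of size at least $0.92\sqrt N$ in a group of order at most
$N/16$, contrary to Theorem~\ref{thm:olson}. Hence one of the first four
attempts succeeds, after at most $16b$ elements have been removed.
\end{proof}

\subsection{Filling consecutive cosets}

Let $L$ be a subgroup of $G$, and let $\varphi:L\to\Z/d\Z$ be an epimorphism.
A set $B\subseteq L$ \emph{covers} an interval $I$ of integers if
$\varphi^{-1}(y+d\Z)\subseteq\Sigma(B)$ for every $y\in I$. We shall use two
immediate facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $B$ covers $I$, and $u\in L\setminus B$ has $|x(u)|\le|I|$, then
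$B\cup\{u\}$ covers the interval $I\cup(I+x(u))$.
\item An interval covered by a zero-sum free set contains no multiple of $d$.
\end{enumerate}

\begin{lemma}\label{lem:block}
Let $A\subseteq G$ be zero-sum free with $|A|\ge\sqrt N$. There are a subgroup
$L$, an epimorphism $\varphi:L\to\Z/d\Z$, sets $U\subseteq R'\subseteq A\cap L$,
and a nonempty interval $I\subseteq[1,o(d)]$ with the following properties.
\begin{enumerate}
\item $|A\setminus R'|\le(0.08+o(1))\sqrt N$, $|U|=O(N^{1/4})$, and
$|\ker\varphi|=O(\sqrt N)$.
\item Every $u\in R'$ satisfies $|x(u)|\le\min\{\eta d,|I|\}$.
\item The set $U$ covers $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $L_0,\chi,q,R$ from Lemma~\ref{lem:character}. Put $w=\eta q\ge1$ and
$\kappa_0=|\ker\chi|$, so that
\begin{equation}\label{eq:box}
 w\kappa_0\le\eta N=O(\sqrt N).
\end{equation}
Consider the group
\[
 \Lambda_0=\{(y,g)\in\Z\times L_0:\chi(g)=e^{2\pi i\,y/q}\}.
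\]
We call $y$ the \emph{level} of $(y,g)$. Each level contains $\kappa_0$
elements. An element $u\in R$ is lifted to $\hat u=(y(u),u)\in\Lambda_0$.

\smallskip
\noindent\emph{Pairs with a common sum.}
By Theorem~\ref{thm:olson}, only $O(N^{1/4})$ lifts have level zero. Replacing
$\chi$ by its conjugate if necessary, we may assume that at least $\sqrt N/3$
lifts have positive level. At least $\sqrt N/6$ of these have level at least
$\sqrt N/(6\kappa_0)$, and this bound is $\gg w$ by \eqref{eq:box}. They form
$\gg N$ unordered pairs, whose sums take at most $2w\kappa_0=O(\sqrt N)$
values. Hence some $\zeta\in\Lambda_0$ is the sum of $\gg\sqrt N$ pairs.
Distinct pairs with the same sum are disjoint. The level $y_\zeta$ of $\zeta$
satisfies $w\ll y_\zeta\le2w$.

\smallskip
\noindent\emph{Filling a quotient.}
The group $Q=\Lambda_0/\langle\zeta\rangle$ has order
$y_\zeta\kappa_0=O(\sqrt N)$. All lifts have levels in $[-w,w]$, so each class
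of $Q$ contains $O(1)$ of them. Their images therefore form a sequence with
$\gg\sqrt N$ distinct terms, and Lemma~\ref{lem:filling} applies with an
absolute constant $j$. Let $\Lambda\subseteq\Lambda_0$ be the preimage of the
resulting subgroup, and put $R'=\{u\in R:\hat u\in\Lambda\}$. Then
$|R\setminus R'|=O(\log N)$. Moreover, there is $U_1\subseteq R'$ with
$|U_1|=O(\log N)$ such that the subset sums of its lifts represent every class
of $\Lambda/\langle\zeta\rangle$.

Choose $\lfloor N^{1/4}\rfloor$ of the pairs with sum $\zeta$ inside
$R'\setminus U_1$. Let $U$ be the union of $U_1$ and these pairs. Put
$y_0=(|U_1|+1)w$. Any element of $\Lambda$ with level in $[y_0,y_0+2w]$ can be
written as $s+i\zeta$, where $s$ is a subset sum of the lifts of $U_1$. The
level of $s$ has absolute value at most $|U_1|w$. Hence
\[
 w\le iy_\zeta\le(2|U_1|+3)w,
\]
so $i\ge1$ and $i=O(\log N)$. Using $i$ of the reserved pairs, we see that this
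element is the sum of the lifts of a nonempty subset of $U$.

\smallskip
\noindent\emph{Returning to $G$.}
The levels of $\Lambda$ form a subgroup $h\Z$, where $1\le h\le y_\zeta\le2w$.
Choose $(h,a)\in\Lambda$, and put
\[
 K=\{g:(0,g)\in\Lambda\},\qquad L=\langle a\rangle+K,\qquad d=(L:K).
\]
Define $\varphi:L\to\Z/d\Z$ by $\varphi(a)=1$ and $\ker\varphi=K$. Then
\[
 \Lambda=\{(hy,g)\in h\Z\times L:\ \varphi(g)=y+d\Z\}
 \quad\text{whenever this set is described as }
 \Z(h,a)+(\{0\}\times K),
\]
that is, $(hy,g)\in\Lambda$ exactly when $g\in ya+K$. Since
$da\in K\subseteq\ker\chi$, we have $q\mid dh$. Thus $w/h\le\eta d$, and every
$u\in R'$ has $x(u)=y(u)/h$. Also $|K|\le\kappa_0=O(\sqrt N)$.

Take $I=[y_0/h,(y_0+2w)/h]$. It contains at least $\lfloor2w/h\rfloor\ge1$
integers, which gives (2). Its elements are positive and at most
$(|U_1|+3)\eta d=o(d)$. The preceding paragraph on $U$ gives (3).
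\end{proof}

\begin{proposition}\label{prop:approx}
Let $A$ be an extremal set of $G$. There is an epimorphism
$\varphi:G\to\Z/d\Z$ with $|\ker\varphi|\le d$ such that
\begin{equation}\label{eq:approx}
 \sum_{u\in A,\ x(u)>0}x(u)\le(1+o(1))d,\qquad
 \sum_{u\in A,\ x(u)<0}|x(u)|=o(d).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:lower}, we may apply Lemma~\ref{lem:block}. Put
$\kappa=|\ker\varphi|$ and $\ell=\ell(\kappa,d)$. Split $R'\setminus U$ into
$R^+,R^0,R^-$ according to the sign of $x$, and let $S^\pm$ be the sum of
$|x(u)|$ over $R^\pm$.

By (a), the set $U\cup R^+$ covers $J=[\min I,\max I+S^+]$, while $U\cup R^-$
covers $[\min I-S^-,\max I]$. Hence (b) gives $S^+<d$ and $S^-=o(d)$. Each
value of $x$ is taken at most $\kappa$ times. Lemma~\ref{lem:weights} therefore
yields $|R^+|\le\ell$ and $|R^-|^2\le2\kappa S^-=o(N)$. Theorem~\ref{thm:olson}
gives $|R^0|=O(N^{1/4})$. Consequently
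\begin{equation}\label{eq:Rplus}
 \ell\ge|R^+|\ge|A|-0.085\sqrt N\ge0.915M .
\end{equation}
Lemma~\ref{lem:compare}(1) now shows that $L=G$ and $\kappa\le d$.

Since $A$ is extremal and $\kappa\ge2$, Lemma~\ref{lem:layered} gives
$|A|\ge\ell+1$. Up to $\ell+1$, each increment of $c_\kappa$ is at most
$\ell/\kappa+1\le3\sqrt{d/\kappa}$. By \eqref{eq:Rplus} and $N=\kappa d$,
\[
 S^+\ge c_\kappa(|R^+|)\ge c_\kappa(\ell+1)-0.085\sqrt N\cdot3\sqrt{d/\kappa}
 >0.7d .
\]
Thus $|J|>d/2$, and (a) applies to every remaining element of $A$. Adjoining
those with $x>0$ and using (b), we find that the positive values of $x$ on
$A\setminus U$ have sum less than $d$. Adjoining those with $x<0$ instead, we
find that the negative values on $A\setminus U$ have absolute sum less than
$\min I=o(d)$. Finally, $U$ contributes at most $|U|\eta d=o(d)$ to either sum.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

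It remains to eliminate the two error terms in \eqref{eq:approx}. We compare
what they gain with the cost of the elements they exclude.

\begin{proposition}\label{prop:exact}
Let $\varphi:G\to\Z/d\Z$ be an epimorphism with kernel $K$ of order
$\kappa\le d$, and let $A$ be a zero-sum free set satisfying
\eqref{eq:approx}. Suppose that
\[
 |A|=\ell(\kappa,d)+1+e,\qquad e\ge\max\{1,\zz(K)-1\}.
\]
If $N$ is sufficiently large, then $A$ is $\varphi$-layered.
\end{proposition}

\begin{proof}
Split $A$ into $P,Z,V$ according as $x$ is positive, zero or negative. Let $S$
be the weight of $P$, and put $\nu=|V|$ and $\delta=10^{-5}$. By
\eqref{eq:approx}, we may assume that $S-d\le\delta d$ and
$\sum_{u\in V}|x(u)|\le\delta d$. We must prove that $V=\emptyset$ and
$S\le d$. Note that
\begin{equation}\label{eq:Z}
 |Z|\le\zz(K)\le e+1 .
\end{equation}

\smallskip
\noindent\emph{The cost of missing elements.}
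Put $\ell=\ell(\kappa,d)$ and $t=\lfloor(\ell+1)/\kappa\rfloor+1$. Since
$\kappa\le\sqrt N\le\ell+1\le d$ and $\kappa\ge2$, we have
\begin{equation}\label{eq:t}
 2\le t\le\frac d2+1,\qquad \kappa t>\sqrt N,\qquad d<\kappa t^2 .
\end{equation}
Write $K_y=\varphi^{-1}(y+d\Z)$. A \emph{hole} is an element $g\notin P$ with
$1\le x(g)<t$, and its \emph{cost} is $t-x(g)$. Let $\Delta\ge0$ be the total
cost of all holes. Summing $x(u)-t$ over $u\in P$ gives
\[
 S\ge t|P|-\kappa\binom t2+\Delta .
\]
On the other hand, $t(\ell+1)-\kappa\binom t2=c_\kappa(\ell+1)\ge d$ and
$|P|=\ell+1+e-|Z|-\nu$. Hence
\begin{equation}\label{eq:budget}
 \Delta\le S-d+t(\nu+|Z|-e).
\end{equation}
By \eqref{eq:c}, $\nu\le\sqrt{2\delta N}\le\sqrt{2\delta}\,\kappa t$. Together
with \eqref{eq:Z} and \eqref{eq:t}, this gives $\Delta\le\kappa t^2/200$.

Put $r=\lfloor t/2\rfloor$ and $\Omega=K_1\cup\cdots\cup K_r$. A hole in
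$\Omega$ costs at least $t/2$, and $t\le3r$. Thus $\Omega$ contains at most
$3\kappa r/100$ holes.

\smallskip
\noindent\emph{Sums of intermediate weight.}
For $1\le y\le\delta d$, call $g\in K_y$ \emph{reached} if it is the sum of a
subset of $P$ of weight exactly $y$. We claim that every element of $K_y$ is
reached when $r+2\le y\le\delta d$.

Starting from $g$, subtract distinct elements $u\in P\cap\Omega$ with
$x(u)\ge r/2$ until the remaining weight $y'$ lies in $[r+2,2r+1]$. This
interval contains $r$ integers, so it cannot be skipped. We use at most
$2y/r\le18\delta\kappa r$ elements, and at least $0.47\kappa r$ are available.
Let $g'\in K_{y'}$ be the remainder.

The equation $y_1+y_2+y_3=y'$ has $\binom{y'-1}2-3\binom{y'-r-1}2$ solutions in
$[1,r]^3$. This expression is concave on $[r+2,2r+1]$ and equals
$\binom{r+1}2$ at both ends. Hence at least $\kappa^2r^2/2$ ordered triples in
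$\Omega^3$ have weight $y'$ and sum $g'$. A given element occurs in at most
$3\kappa r$ of them, and at most $3\kappa r$ of them have a repeated entry.
There are at most $\kappa r/25$ holes and previously used elements in $\Omega$.
As $\kappa r$ is large,
\[
 3\kappa r\left(\frac{\kappa r}{25}+1\right)<\frac{\kappa^2r^2}2 .
\]
Some triple therefore consists of distinct unused elements of $P$. This proves
the claim.

\smallskip
\noindent\emph{Forbidden sums.}
Let $Y$ consist of the numbers $\sum_{u\in V'}|x(u)|$ for
$\emptyset\ne V'\subseteq V$, together with $S-d$ if $S>d$. Then
$Y\subseteq[1,\delta d]$ and $|Y|\ge\nu$. Our task is to show that
$Y=\emptyset$.

Let $z\in\Sigma^*(Z)$. The element $-\sigma(V')-z$ is not reached, since $A$ is
zero-sum free. If $S>d$, the element $\sigma(P)+z\in K_{S-d}$ is not reached
either. Indeed, a subset $P'$ of weight $S-d$ with this sum would satisfy
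$P'\ne P$ and $\sigma(P\setminus P')+z=0$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:forbidden}
 K_{y'}\text{ has at least $|Z|+1$ unreached elements for every }y'\in Y .
\end{equation}

Suppose that $Y\ne\emptyset$, and put $y=\max Y$. Then $S-d\le y$ and
$\nu\le|Y|\le y$. Also $\nu\le\sqrt{2\kappa y}$ by \eqref{eq:c}, and $y\le r+1$
by the claim.

Assume for the moment that $y\ge3$, and take an unreached $g\in K_y$. The pairs
$\{u,g-u\}$ with $1\le x(u)<y/2$ are disjoint and lie in $\Omega$. There are
$\kappa\lfloor(y-1)/2\rfloor\ge\kappa y/4$ of them, and each contains a hole.
From \eqref{eq:Z} and \eqref{eq:budget} we obtain
\[
 \frac{\kappa yt}8\le\Delta\le y+t\bigl(\sqrt{2\kappa y}+1\bigr).
\]
Since $\kappa t\ge16$, this implies $\kappa y/16\le\sqrt{2\kappa y}+1$, and
hence $\kappa y<600$. In every case, therefore,
\begin{equation}\label{eq:ysmall}
 y<300,\qquad\text{and}\qquad y\le2\ \text{ if }\kappa\ge200 .
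\end{equation}

\smallskip
\noindent\emph{Compensation when $t\ge10^6$.}
Each unreached element in \eqref{eq:forbidden} is now a hole of cost at least
$t-y$. Put $\mu=|Y|$, so that $\max\{1,\nu\}\le\mu\le y$. By \eqref{eq:budget},
\[
 \mu(|Z|+1)(t-y)\le\Delta\le y+t(\mu+|Z|-e).
\]
Rearranging and using \eqref{eq:Z} gives
\[
 te\le t\bigl((\mu-1)|Z|+e\bigr)\le y+y^2(e+2)\le4y^2e .
\]
This contradicts \eqref{eq:ysmall}.

\smallskip
\noindent\emph{Compensation when $t<10^6$.}
Here $\kappa>10^{-6}\sqrt N$. Thus $\kappa$ and, by Lemma~\ref{lem:basic},
$\zz(K)$ both tend to infinity with $N$. In particular, $\nu\le y\le2$.
Inequality \eqref{eq:budget} becomes
\[
 0\le\Delta\le2+t(2+|Z|-e)\le2+3t .
\]
It follows that $\Delta=O(1)$ and $|Z|\ge e-3\ge\zz(K)-4$.

If $y=1$, then \eqref{eq:forbidden} provides $|Z|+1$ holes in $K_1$, contrary
to $\Delta=O(1)$. If $y=2$, there are at least two unreached elements of $K_2$.
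One of them, say $g$, equals $2u$ for at most $\kappa/2$ elements $u\in K_1$.
The other elements of $K_1$ form at least $\kappa/4$ disjoint pairs
$\{u,g-u\}$, each containing a hole. Then $\Delta\ge\kappa/4$, which is again
impossible.

Hence $Y=\emptyset$, and $A$ is $\varphi$-layered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses allow us to write $G$ as in \eqref{eq:standing}.
Lemma~\ref{lem:layered} shows that $\Ol(G)$ is at least the maximum in
\eqref{eq:main}.

Let $A$ be an extremal set, and take $\varphi$ from
Proposition~\ref{prop:approx}. Put $K=\ker\varphi$ and $\ell=\ell(|K|,d)$. By
Lemma~\ref{lem:layered}, $|A|\ge\zz(K)+\ell$. If equality holds, the required
upper bound is immediate. Otherwise $e=|A|-\ell-1\ge\zz(K)\ge1$, so $A$ is
$\varphi$-layered by Proposition~\ref{prop:exact}. Lemma~\ref{lem:layered} then
gives $|A|\le\zz(K)+\ell+\varepsilon(\varphi)$. This proves \eqref{eq:main},
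and shows that $\varphi$ attains the maximum.

If $m\ge4$, then $|K|\ge4$ and $\zz(K)\ge2$. In this case
$e\ge\zz(K)-1\ge1$ even when $|A|=\zz(K)+\ell$. Proposition~\ref{prop:exact}
therefore applies to every extremal set.

Finally, Lemma~\ref{lem:compare}(2) and \eqref{eq:lower} show that an
epimorphism with $d<n$ and $|\ker\varphi|\ge400$ cannot attain the maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If $d<n$, then $|\ker\varphi|\ge2m\ge400$. By Theorem~\ref{thm:main}, the
maximum in \eqref{eq:main} is therefore attained with $d=n$, and
Lemma~\ref{lem:epsilon} gives the stated formula. For $G_1=C_n$ we have $t=1$,
and the equation $n=m\binom t2+bt$ forces $b=m$. Hence $\varepsilon=0$ and
$\Ol(C_n\oplus C_n)=\Ol(C_n)+n-1$.
\end{proof}

\end{document}
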